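\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\NS}{\operatorname{NS}}
\renewcommand{\phi}{\varphi}

\newtheorem{Thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rk}[lemma]{Remark}
\newtheorem{qn}[lemma]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Direct images of Lefschetz classes]{Direct images of Lefschetz classes:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kahn proved that, over any field and modulo rational equivalence, a homomorphism of abelian varieties pushes polynomials in divisor classes forward to polynomials in divisor classes. We give a short proof from the theorem of the cube, the seesaw principle and the dual abelian variety, with no Fourier transform. With two more lemmas we recover his description of these classes by the Pontrjagin product, and the fact that algebraic and numerical equivalence agree on them.
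\end{abstract}
\keywords{Abelian varieties, divisors, Chow ring, Lefschetz motives}
\subjclass[2020]{14K05, 14C15, 14C20}
\maketitle

\tableofcontents

\section*{Introduction}

Milne's Lefschetz motives \cite{milne-cl,milne-mot} are built from abelian varieties by allowing as correspondences only the polynomials in divisor classes, which he called Lefschetz classes. To compose such correspondences, one has to know that Lefschetz classes survive push-forward. Milne obtained this modulo homological equivalence, over an algebraically closed field, from the invariant theory of the Lefschetz group \cite[Cor. 5.5]{milne-cl}, and asked about other equivalence relations. Kahn answered with the following theorem, on which his categories of Chow-Lefschetz motives are founded. Here $k$ is any field, Chow groups have rational coefficients, and $L^*(A)$ is the $\Q$-subalgebra of $CH^*(A)$ generated by $CH^1(A)$.

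\begin{Thm}[{\cite[Th. 1]{kahn}}]\label{t1}
For every homomorphism $f:A\to B$ of abelian varieties over $k$, one has $f_*L^*(A)\subseteq L^*(B)$.
\end{Thm}

The purpose of this note is to give an elementary proof. Using the graph of $f$, one reduces at once to two special cases:
\begin{enumerate}
\item the inclusion of the origin, i.e. the assertion $[0]\in L^*(B)$;
\item the projection $A\times B\to B$.
\end{enumerate}
For (1), let $z$ be the top power of a symmetric ample divisor. Its direct image $z_n$ under multiplication by $n$ equals $z$ for all $n\ge 1$. The sequence $(z_n)$ satisfies a linear recurrence which can be run backwards, so $z$ also equals $z_0=\deg(z)[0]$. For (2), we complete the square: after an isogeny, an ample divisor on $A\times B$ is the sum of a divisor coming from $A$ and one coming from $B$. The whole proof is contained in Sections \ref{s2} and \ref{s3}.

The earlier arguments for rational equivalence that we know all go through the Fourier transform. Kahn combines Beauville's formulas \cite{beauville1} with K\"unnemann's motivic Lefschetz isomorphism \cite{ku}. Polishchuk \cite[Th. 2.1, Prop. 2.3]{pol} uses the transform and an action of $\mathfrak{sl}_2$ to study a larger ring. Bae, Molcho and Pixton \cite[Th. 9.10]{bmp} use it to push forward tautological classes on powers of the universal abelian variety. The quickest route of this kind is to note that the transform turns $f_*$ into a pull-back, and turns the exponential of an ample class into a multiple of another exponential \cite{mukai,beauville1}. This still rests on the cohomology of the Poincar\'e bundle, the Grothendieck-Riemann-Roch theorem and the inversion formula. We need none of these, nor Beauville's decomposition, nor Bloch's nilpotence theorem \cite{bloch}.

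Several ingredients have a history. The formula $z=\deg(z)[0]$ is in \cite[p. 249, Cor. 2]{beauville1}; what we contribute is its proof. The closest argument we know is due to Voisin \cite[Prop. 0.9 of the arXiv version]{voisin}. She treats the direct images of a $0$-cycle as power sums for the Pontrjagin product, and concludes with Bloch's theorem. The isogeny in (2) is the classical one from Poincar\'e's reducibility theorem \cite[\S 19]{mumford}. The reduction to powers of ample classes follows \cite[Lemma 2.1]{kahn}.

Section \ref{s4}, which is not needed for Theorem \ref{t1}, treats the two other facts about cycles that underlie \cite{kahn}. Let $P_*(A)$ be the $\Q$-algebra generated, for the Pontrjagin product, by the classes of the rational points of $A$ and by Beauville's group of $1$-cycles $CH_1^{(0)}(A)$ (see Section \ref{s1}).

\begin{Thm}[{\cite[Th. 2]{kahn}}]\label{t2}
The subspaces $L^*(A)$ and $P_*(A)$ of $CH^*(A)$ coincide.
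\end{Thm}

\begin{Thm}\label{t3}
A numerically trivial polynomial in symmetric divisor classes is zero in $CH^*(A)$. Consequently, algebraic and numerical equivalence agree on $L^*(A)$.
\end{Thm}

Theorem \ref{t3} is due to O'Sullivan \cite[Th. 6.1.1]{os} and Moonen \cite[Th. 4]{moonen}. It is the reason why Lefschetz motives modulo algebraic and numerical equivalence are the same \cite[Lemma 2.4, Th. 3 a)]{kahn}. Like Moonen, we use a Lie algebra in the spirit of Looijenga and Lunts \cite{ll}; compare also Oberdieck \cite{ober}. The simplification is that we never have to identify this Lie algebra or to compute its commutation relations. We do not revisit the Tannakian part of \cite{kahn}.

\section{Notation}\label{s1}

Throughout, $A$ and $B$ are abelian varieties over $k$, and $g=\dim A$. We write $A^*$ for the dual of $A$, $n_A$ for multiplication by $n$, $t_a$ for translation by $a$, and $[a]$ for the class of a point $a\in A(k)$. Line bundles are written additively, and the same letter denotes their class in $CH^1$. A class $x$ is \emph{symmetric} if $(-1)_A^*x=x$ and \emph{antisymmetric} if $(-1)_A^*x=-x$. For $x\in CH^*(A)$, $\deg x$ is the degree of the $0$-dimensional component of $x$. For $D\in CH^1(A)$ we put
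\[e^D=\sum_{m\ge 0}\frac{D^m}{m!},\qquad \chi(D)=\frac{\deg D^g}{g!}.\]
Thus $\chi(D)>0$ if $D$ is ample.

We use the following textbook facts; see \cite[\S\S 4--8, 13]{mumford}, or \cite[\S\S 2, 5--10]{milne-av} over an arbitrary field.
\begin{itemize}
\item[(F1)] For $n\ne0$, $n_A$ is finite and flat of degree $n^{2g}$. On $CH^1(A)$, $n_A^*$ multiplies symmetric classes by $n^2$ and antisymmetric ones by $n$. In particular it is bijective on $CH^1(A)$.
\item[(F2)] A line bundle on $A\times B$ which is trivial on $A\times\{0\}$ defines a homomorphism $B\to A^*$, by restriction to the fibres $A\times\{b\}$. The line bundles parametrised by $A^*$ are invariant under translation.
\item[(F3)] If $D$ is an ample line bundle on $A$, then $\phi_D:a\mapsto t_a^*D-D$ is an isogeny $A\to A^*$. Hence $\phi_D\psi=n_{A^*}$ for some $n\ge1$ and some homomorphism $\psi:A^*\to A$.
\item[(F4)] (Seesaw.) A line bundle on $A\times B$ which is trivial on $A\times\{b\}$ for every geometric point $b$ of $B$ comes from $B$.
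\end{itemize}
From intersection theory we use the projection formula, flat base change, and the equality $v_*v^*=\deg v$ for $v$ finite and flat.

The remaining notation is only for Sections \ref{s4} and \ref{s5}. Let $p_1,p_2$ and $\mu=p_1+p_2$ be the projections and the sum map $A\times A\to A$. The Pontrjagin product is $x*y=\mu_*(p_1^*x\cdot p_2^*y)$; its unit is $[0]$. Following \cite{beauville2},
\[CH_1^{(0)}(A)=\{c\in CH^{g-1}(A)\mid n_A^*c=n^{2g-2}c\text{ for all }n\ne0\}.\]
By (F1), this group contains $d^{g-1}$ for every symmetric $d\in CH^1(A)$.

\section{Technical lemmas}\label{s2}

\begin{lemma}\label{l1}
The space $L^m(A)$ is spanned by the classes $D^m$, where $D$ is an ample line bundle.
\end{lemma}

\begin{proof}
Ample line bundles span $CH^1(A)$, a sum of ample line bundles is ample, and for $m\ge 1$
\begin{equation}\label{eq-pol}
m!\,D_1\cdots D_m=\sum_{\emptyset\ne I\subseteq\{1,\dots,m\}}(-1)^{m-|I|}\Bigl(\sum_{i\in I}D_i\Bigr)^m.
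\end{equation}
\end{proof}

\begin{lemma}\label{l2}
If $d\in CH^1(A)$ is symmetric, then $d^g=\deg(d^g)\,[0]$. In particular $[0]\in L^g(A)$.
\end{lemma}

\begin{proof}
Put $z=d^g$ and $z_n=(n_A)_*z$ for $n\ge0$. By (F1), $n_A^*z=n^{2g}z$ for $n\ge 1$. Applying $(n_A)_*$, we get
\[z_n=z\quad\text{for all }n\ge1.\]
Since $z_0=\deg(z)[0]$, we must show that $z_0=z_1$.

Pull-back to a finite extension $l$ of $k$ is injective on Chow groups, because its composite with push-forward is multiplication by $[l:k]$. So we may assume that $z=\sum_{i=1}^r m_i[a_i]$ with $a_i\in A(k)$. Then $z_n=\sum_i m_i[na_i]$. For $I\subseteq\{1,\dots,r\}$, let $\tau_I$ be push-forward under translation by $-\sum_{i\in I}a_i$. We claim that
\begin{equation}\label{eq-rec}
\sum_I(-1)^{|I|}\,\tau_I\,z_{n+|I|}=0\qquad\text{for all } n\ge0.
\end{equation}
Indeed, if $i\notin I$ then
\[\tau_I\,[(n+|I|)a_i]=\tau_{I\cup\{i\}}\,[(n+|I|+1)a_i],\]
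so the contributions of each $a_i$ cancel in pairs.

Now compare \eqref{eq-rec} for $n=0$ and for $n=1$. The terms with $I\ne\emptyset$ are the same in both sums, as $z_{|I|}=z=z_{|I|+1}$. Hence so are the terms with $I=\emptyset$, that is, $z_0=z_1$.

For the last assertion, take $d=D+(-1)_A^*D$ with $D$ ample.
\end{proof}

Let $q:A\times B\to A$ and $p:A\times B\to B$ be the projections.

\begin{lemma}\label{l3}
Let $D$ be an ample line bundle on $A\times B$, and $D_0$ its restriction to $A\times\{0\}$. There exists $E\in CH^1(B)$ such that
\[p_*e^D=\chi(D_0)\,e^E.\]
\end{lemma}

\begin{proof}
Write $D_b$ for the restriction of $D$ to $A\times\{b\}$. By (F2), $b\mapsto D_b-D_0$ is a homomorphism $h:B\to A^*$. As $D_0$ is ample, (F3) gives $\psi$ and $n\ge1$ with $\phi_{D_0}\psi=n_{A^*}$. Put $u=-\psi h:B\to A$, and define
\[v:A\times B\to A\times B,\qquad v(a,b)=(a+u(b),\,nb).\]
For any geometric point $b$, the restriction of $v^*D$ to $A\times\{b\}$ is
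\[t_{u(b)}^*\bigl(D_0+h(nb)\bigr)=D_0+\phi_{D_0}(u(b))+nh(b)=D_0.\]
By (F4), $v^*D-q^*D_0$ comes from $B$. By (F1), we may therefore write
\begin{equation}\label{eq-split}
v^*D=q^*D_0+p^*n_B^*E,\qquad E\in CH^1(B).
\end{equation}

The map $v$ is an automorphism followed by $1_A\times n_B$. So it is finite and flat of degree $\nu=\deg n_B$, and $pv=n_Bp$. Since $p_*q^*e^{D_0}=\chi(D_0)$, we get
\begin{align*}
\nu\,p_*e^D=p_*v_*v^*e^D&=(n_B)_*\,p_*\bigl(q^*e^{D_0}\cdot p^*n_B^*e^E\bigr)\\
&=\chi(D_0)\,(n_B)_*n_B^*e^E=\nu\,\chi(D_0)\,e^E.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

Let $x\in L^*(A)$. The graph of $f$ is the fibre over $0$ of the smooth morphism $\delta:A\times B\to B$, $\delta(a,b)=b-f(a)$. Therefore
\[f_*x=p_*\bigl(q^*x\cdot\delta^*[0]\bigr).\]
Pull-backs are ring homomorphisms and preserve divisor classes, and $[0]\in L^*(B)$ by Lemma \ref{l2}. So $q^*x\cdot\delta^*[0]$ lies in $L^*(A\times B)$. By Lemma \ref{l1}, it is a linear combination of classes $D^m$ with $D$ ample. By Lemma \ref{l3}, each $p_*D^m$ is a multiple of a power of a divisor class on $B$. Hence $f_*x\in L^*(B)$.\qed

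\section{Proofs of Theorems \ref{t2} and \ref{t3}}\label{s4}

Both theorems are trivial for $g=0$, so we assume $g\ge1$. We shall use \emph{interpolation}: if a polynomial with coefficients in a $\Q$-vector space takes its values at all positive integers in a subspace, then its coefficients lie in that subspace. Recall also that $D-(-1)_A^*D\in A^*(k)$ for every line bundle $D$, and that elements of $A^*(k)$ are antisymmetric \cite[\S 8]{mumford}. Thus the antisymmetric classes in $CH^1(A)$ form the subspace $A^*(k)\otimes\Q$.

\subsection{Two formulas for the Pontrjagin product}
Let $J\subseteq CH^1(A)$ be the space of symmetric classes. For $d\in J$, put $d_i=p_i^*d$ and $\ell=\mu^*d-d_1-d_2$. The theorem of the cube gives, for $s,t\in\Z$,
\begin{equation}\label{eq-cube}
(sp_1+tp_2)^*d=s^2d_1+st\,\ell+t^2d_2,\qquad (s_A\times t_A)^*\ell=st\,\ell.
\end{equation}
The change of variables $(a,b)\mapsto(a,a+b)$ gives
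\begin{equation}\label{eq-conv}
x*y=p_{2*}\bigl(p_1^*x\cdot(p_2-p_1)^*y\bigr).
\end{equation}

The next lemma is a form of Polishchuk's observation that convolution with a $1$-cycle of this type is a differential operator of order at most two \cite[\S 1]{pol}. The proof is the usual argument with weights.

\begin{lemma}\label{l4}
If $c\in CH_1^{(0)}(A)$ and $d\in J$, then $c*e^d\in(\Q\oplus J)\,e^d$.
\end{lemma}

\begin{proof}
By \eqref{eq-cube} and \eqref{eq-conv},
\[c*e^d=e^d\sum_{i,j\ge0}\frac{(-1)^j}{i!\,j!}\,w_{ij},\qquad w_{ij}=p_{2*}\bigl(p_1^*c\cdot d_1^i\,\ell^j\bigr)\in CH^{i+j-1}(A).\]
Let $\rho=2_A\times1_A$. Then $\rho^*$ multiplies $p_1^*c\cdot d_1^i\ell^j$ by $2^{2g-2+2i+j}$, whereas $p_{2*}\rho^*=p_{2*}\rho_*\rho^*=2^{2g}p_{2*}$. So $w_{ij}=0$ unless $2i+j=2$. This leaves the constant $w_{10}$ and the divisor class $w_{02}$. The latter is symmetric, because $p_1^*c\cdot\ell^2$ is invariant under $1_A\times(-1)_A$.
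\end{proof}

The second lemma is Beauville's Poincar\'e formula \cite[p. 249, Cor. 2]{beauville1}, without its constants.

\begin{lemma}\label{l5}
Let $d$ be a symmetric ample line bundle and $c=d^{g-1}$. For $0\le m\le g$, the class $d^m$ is a nonzero rational multiple of $c^{*(g-m)}$.
\end{lemma}

\begin{proof}
Let $s,t$ be positive integers, and put
\[D=s\,d_1+t\,(p_2-p_1)^*d,\qquad v(a,b)=(a+tb,\,(s+t)b).\]
By \eqref{eq-cube}, $v^*D=(s+t)d_1+st(s+t)d_2$. This is \eqref{eq-split} with $D_0=(s+t)d$ and $E=\frac{st}{s+t}d$. So \eqref{eq-conv} and the last paragraph of the proof of Lemma \ref{l3} give
\[e^{sd}*e^{td}=p_{2*}e^D=(s+t)^g\chi(d)\,e^{\frac{st}{s+t}d}.\]
For $0\le m<g$, the components of codimension $m$ of the two outer terms are polynomials in $s$ and $t$. Comparing their coefficients of $s^{g-1}t^{m+1}$, we find
\[\frac{d^{g-1}}{(g-1)!}*\frac{d^{m+1}}{(m+1)!}=(g-m)\,\chi(d)\,\frac{d^m}{m!}.\]
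The lemma follows by descending induction on $m$, the case $m=g$ being Lemma \ref{l2}.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Theorem \ref{t1}, applied to $\mu$, shows that $L^*(A)$ is stable under $*$. It contains $[0]$ and is stable under translations, so it contains $[a]$ for all $a\in A(k)$. Let $c\in CH_1^{(0)}(A)$ and let $d$ be symmetric and ample. Then $c*e^d\in L^*(A)$ by Lemma \ref{l4}, and its component of dimension $1$ is $c*d^g/g!=\chi(d)\,c$ by Lemma \ref{l2}. Hence $c\in L^*(A)$. This proves $P_*(A)\subseteq L^*(A)$.

Conversely, let $D$ be an ample line bundle and $0\le m\le g$. Write $2D=d+\alpha$, where $d=D+(-1)_A^*D$ is symmetric and ample, and $\alpha\in A^*(k)$. By (F3), $n\alpha=\phi_d(a)$ for some $n\ge1$ and $a\in A(k)$. By Lemma \ref{l5}, we have for every integer $j$
\[(d+jn\alpha)^m=t_{ja}^*\,d^m=[-ja]*d^m\in P_*(A).\]
By interpolation, the left hand side also lies in $P_*(A)$ for $j=1/n$. Thus $D^m\in P_*(A)$, and Lemma \ref{l1} gives $L^*(A)\subseteq P_*(A)$.\qed

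\subsection{Proof of Theorem \ref{t3}}
Here we need three more classical results.
\begin{itemize}
\item[(F5)] (Hodge index theorem \cite[\S\S 4, 7]{kleiman}.) Let $\theta$ be ample and $x\in CH^1(A)$. If $\deg(x\theta^{g-1})=0$ and, when $g\ge2$, $\deg(x^2\theta^{g-2})=0$, then $x\in A^*(k)\otimes\Q$.
\item[(F6)] If a Lie algebra $\fg$ over $\Q$ has a faithful simple module of finite dimension, then $[\fg,\fg]$ is semi-simple \cite[\S 6, no. 4, Prop. 5]{bbki}.
\item[(F7)] (Weyl.) Finite-dimensional modules over a semi-simple Lie algebra over $\Q$ are completely reducible \cite[\S 6, no. 2, Th. 2]{bbki}.
\end{itemize}

Let $R\subseteq CH^*(A)$ be the graded $\Q$-subalgebra generated by $J$. It is finite-dimensional, because $J$ embeds in $\NS(A_{\bar k})\otimes\Q$. By \eqref{eq-pol} and interpolation, $R$ is spanned by the $e^d$ with $d\in J$. By Lemma \ref{l2}, $R^g=\Q\cdot[0]$. Consider the graded ideal
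\[N=\{x\in R\mid\deg(xy)=0\text{ for all }y\in R\}.\]
It contains the numerically trivial elements of $R$, and we shall prove that $N=0$. Fix a symmetric ample line bundle $\theta$. We have $N^0=0$ since $\deg\theta^g\neq0$. We also have $N^1=0$, since by (F5) an element of $N^1$ is both symmetric and antisymmetric. Thus $N\cap V=0$, where $V=\Q\oplus J$.

Let $\fg$ be the space of linear maps $\xi:R\to R$ such that
\[\xi(N)\subseteq N\quad\text{and}\quad\xi(e^d)\in Ve^d\ \text{ for all }d\in J.\]
For $\xi\in\fg$, the formula $\alpha_\xi(d)=e^{-d}\xi(e^d)$ defines a polynomial map $\alpha_\xi:J\to V$.

\emph{Step 1: $\fg$ is a Lie algebra.} Differentiate the identity $\xi(e^d)=\alpha_\xi(d)e^d$ with respect to $d$, in a direction $y\in J$. This gives
\[\xi(ye^d)\equiv y\,\alpha_\xi(d)\,e^d\pmod{Ve^d}.\]
The same congruence is clear for $y\in\Q$, so it holds for all $y\in V$. For $\xi,\eta\in\fg$, both $\xi\eta(e^d)$ and $\eta\xi(e^d)$ are therefore congruent to $\alpha_\xi(d)\alpha_\eta(d)e^d$. Hence $[\xi,\eta]\in\fg$.

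\emph{Step 2: some elements of $\fg$.} Multiplication $M_x$ by any $x\in J$ lies in $\fg$. So does the operator $H$ which acts on $R^m$ by $m$, since $H(e^d)=d\,e^d$. Finally, let $\Lambda(y)=c*y$ with $c=\theta^{g-1}$. By Lemma \ref{l4}, $\Lambda(e^d)\in Ve^d$; in particular $\Lambda(R)\subseteq R$. Moreover,
\[\deg\bigl(\Lambda(y)\,y'\bigr)=\deg\bigl(p_1^*c\cdot p_2^*y\cdot\mu^*y'\bigr)\]
is symmetric in $y$ and $y'$, because the involution $(a,b)\mapsto(-a,a+b)$ fixes $p_1^*c$ and exchanges $p_2$ with $\mu$. So $\Lambda(N)\subseteq N$, and $\Lambda\in\fg$.

\emph{Step 3: the $\fg$-module $R/N$ is faithful and simple.} If $\xi(R)\subseteq N$, then $\alpha_\xi(d)\in N\cap V=0$ for all $d$, so $\xi=0$. Next, let $W$ be a $\fg$-submodule of $R$ not contained in $N$. It is stable under $H$ and the $M_x$, so it is a graded ideal. By the definition of $N$, it meets $R^g$ nontrivially, so it contains $[0]$. Then it contains $\Lambda^g[0]=c^{*g}$, which is a nonzero constant by Lemma \ref{l5}. Hence $W=R$.

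\emph{Step 4: conclusion.} By (F6) and (F7), $R=N\oplus N'$ for some subspace $N'$ stable under $[\fg,\fg]$. Since $M_x=[H,M_x]$ for $x\in J$, $N'$ is an ideal. The elements of $N$ are nilpotent, so the component of $1$ in $N'$ is invertible. Thus $N'=R$ and $N=0$.

This proves the first assertion. For the second, write $x\in L^*(A)$ as $r+y$, with $r\in R$ and $y$ in the ideal generated by the antisymmetric divisor classes. Then $y$ is algebraically trivial. If $x$ is numerically trivial, so is $r$; hence $r=0$ and $x=y$.\qed

\section{Remarks and questions}\label{s5}

\begin{rk}
Bloch's nilpotence theorem for $0$-cycles \cite{bloch}, with rational coefficients, comes out of Lemma \ref{l2}. If $d$ is symmetric and ample, then
\[\deg(d^g)\,[a]=t_{-a}^*\,d^g=(d-\phi_d(a))^g\qquad(a\in A(k)).\]
The right hand side is a polynomial function of $a$ of degree at most $g$, so its differences of order $g+1$ vanish. This says that
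\[([a_0]-[0])*\dots*([a_g]-[0])=0\qquad\text{for all }a_0,\dots,a_g\in A(k).\]
\end{rk}

\begin{qn}
Kahn suggests extending his theory to abelian schemes \cite[Introduction]{kahn}. The proof of Lemma \ref{l2} does not carry over as it stands: it uses the finite support of a $0$-cycle, and a cycle of codimension $g$ on an abelian scheme of relative dimension $g$ need not be finite over the base. Is there a substitute for the recurrence \eqref{eq-rec} in that setting?
\end{qn}

\end{document}
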